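# Unbounded Localization Lengths in ac-driven Tight-Binding Alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a disordered tight-binding lattice in homogeneous static and oscillating electric fields. Its localization length is usually taken to follow the ratio of quasienergy band width to disorder strength, so that strong ac fields should shorten it. We show that the field also renormalizes the disorder, and that in alloys this second effect can dominate. For strong fields of any frequency we derive the asymptotically exact localization length. The Bessel-function law is a special case. However, if the site energies differ by even multiples of the photon energy, the length grows as the square of the amplitude, no matter how strong the disorder. A monochromatic field can give arbitrarily long localization lengths to every alloy with finitely many constituents, in every arrangement. For commensurate site energies, shaped fields make the lengths exceed any prescribed power of the ratio of disorder strength to band width.

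## 1. Introduction: The "Renormalization" of Disorder

In 1962 Dayem and Martin found that microwaves open new tunneling channels in a superconducting junction [1]. Tien and Gordon attributed these channels to sidebands weighted by Bessel functions [2]. The same sidebands allow an ac field to hide disorder, as a simple example shows.

Take two neighboring sites whose energies differ by $\delta\omega+z\omega\cos\omega t$, with integer $\delta$ and $\hbar=1$. If we transform this difference away and average over one cycle, the hopping element is multiplied by $\pm J_\delta(z)$. In a binary alloy with level splitting $2\omega$, bonds between like atoms therefore acquire the factor $J_0$, and bonds between unlike atoms the factor $J_2$. Signs can be gauged away, and

$$J_0(z)+J_2(z)=2J_1(z)/z .$$

Thus the two kinds of bond become indistinguishable in a strong field. The particle can tunnel only near the two instants per cycle at which the field vanishes, and between these instants all sites gain the same phase modulo $2\pi$. This averaging does not yet determine the localization length, because the terms it drops are as large as the disorder it leaves.

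We work with the model of Holthaus and Hone [3],

$$H(t)=-\frac\Delta4(S+S^\dagger)+\sum_\ell\big[eF(t)d\,\ell+\nu_\ell\big]\,|\ell\rangle\langle\ell| ,\qquad S=\sum_\ell|\ell+1\rangle\langle\ell| . \tag{1}$$

Here $F(t)=F_0+F_1\cos\omega t$, $eF_0d=n\omega$ with integer $n$, and $z=eF_1d/\omega$. Lengths are measured in units of $d$. From a high-frequency approximation and numerical data, Refs. [3,4] concluded that disorder of strength $\nu$ gives a localization length

$$L\sim\big(\Delta J_n(z)/\nu\big)^2 . \tag{2}$$

According to (2), the field can only shorten $L$ below its field-free value, and $L$ collapses as $z\to\infty$.

Martinez and Molina confirmed this renormalization numerically at high frequency. At low frequency they found an enhancement, which passes through a maximum as the amplitude grows [5]; see also [6]. Rigorous work has established the persistence of localization under driving [7,8]. Disorder can be undone by site-dependent drives fitted to the individual sample [9,10]. Bond-dependent Bessel factors have been used to engineer binary disorder [11], and an ac field can tune the random dimer model, whose extended states come from correlations [12].

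Here the field is homogeneous and independent of the sample, and no correlations are needed. Section 2 constructs the effective Hamiltonian. Section 3 shows that monochromatic control of $L$ has no upper limit in any finite alloy. Section 4 contains the main result, an asymptotically exact replacement for (2). For resonant alloys it gives $L\asymp z^3J_n(z)^2$, which reaches order $z^2$. Section 5 treats shaped fields.

## 2. The Lattice in Strong ac Fields: The Effective Hamiltonian

Put $s=\omega t$ and $g=\Delta/4\omega$. Split the site energies as

$$\nu_\ell/\omega=m_\ell+\mu_\ell,\qquad m_\ell\in2\mathbb Z,\quad |m_\ell|\le m_*,\quad|\mu_\ell|\le\mu_*<1 .$$

We write $m,\mu$ for the diagonal matrices, and $\delta_\ell=m_{\ell+1}-m_\ell$. With $A(s)=z\sin s+n(s-\pi)$, the substitution $\psi_\ell=e^{-i\ell A}\chi_\ell$ gives

$$i\dot\chi=\big[-g(e^{iA}S+e^{-iA}S^\dagger)+m+\mu\big]\chi . \tag{3}$$

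Let $U$ be the propagator of (3) from $0$ to $2\pi$, conjugated with the sign matrix $e^{i\pi m/2}$. Up to signs, its normalizable eigenvectors are the Floquet states at $t=0$. Since $A(2\pi-s)=-A(s)$, the matrix $U$ is symmetric. It will be close to $1$, so that

$$\mathcal H=\frac{i}{2\pi}\log U$$

is real symmetric, and the spectrum of $\omega\mathcal H$ consists of the quasienergies. The ideal lattice has $\mathcal H_0=-gJ_n(z)(S+S^\dagger)$. All estimates in this section also hold for complex $g$, which we shall exploit at its end.

**Two kicks per cycle.** A strongly driven ideal lattice can be viewed as undergoing repeated level crossings [13]. We make this picture exact in the presence of disorder. Let $I_1=[0,\frac\pi2]$, $I_2=[\frac\pi2,\frac{3\pi}2]$ and $I_3=[\frac{3\pi}2,2\pi]$. Define $b(s)=\int^se^{iA}$, with lower limit $0$, $\pi$ and $2\pi$ on the respective intervals.

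Where $|\cos s|\ge z^{-1/2}$, the derivative $A'$ is monotone on each quarter cycle and $|A'|\ge z|\cos s|/2$ for large $z$. The remaining times have measure $O(z^{-1/2})$. One integration by parts gives

$$|b(s)|\le C\min\big(z^{-1/2},\,(z|\cos s|)^{-1}\big). \tag{4}$$

Hence $\int|b|=O(z^{-1}\log z)$, $\int|b|^2=O(z^{-3/2})$, and $\int(|b|^3+|b|^2|\cos s|)=O(z^{-2}\log z)$.

Set $Y=-g(bS+\bar bS^\dagger)$ and $\Phi=e^{im(s-\pi/2)}$. The operators $Y(s)$ commute with each other. Within each interval, $\Phi e^{iY}\chi$ therefore evolves with

$$h(s)=\Phi\big(e^{iY}(m+\mu)e^{-iY}-m\big)\Phi^{-1}.$$

Because the $m_\ell$ are even, $\Phi=1$ at both jumps of $b$. Consequently

$$U=U_3\,e^{-iK_2}\,U_2\,e^{-iK_1}\,U_1 ,$$

where $U_j$ is generated by $h$ on $I_j$, and

$$K_1=-g(\beta S+\bar\beta S^\dagger),\qquad K_2=-g(\bar\beta S+\beta S^\dagger),\qquad\beta=\int_0^\pi e^{iA}ds .$$

The kicks contain no disorder. They commute, and $K_1+K_2=2\pi\mathcal H_0$.

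Suppose that $|g|z^{-1/2}$ and

$$\lambda=\mu_*+|g|m_*z^{-1}\log z$$

are small. By (4), $\int\|h\|\le C\lambda$. Thus $U_j=\exp(-iW_j+O(\lambda^2))$ with $W_j=\int_{I_j}h$, and the Baker–Campbell–Hausdorff formula yields

$$2\pi(\mathcal H-\mathcal H_0)=\sum_jW_j-i\pi[\mathcal H_0,W_1-W_3]-\frac i2[K_2-K_1,W_2]+O(\lambda^2+\lambda|g|^2/z). \tag{5}$$

In particular,

$$\|\mathcal H-\mathcal H_0\|\le C\lambda , \tag{6}$$

with a constant that depends only on $n$.

**The residual disorder.** Now fix $g,n,m_*$, and let $z\to\infty$ with $\mu_*=O(z^{-1/2})$. We discard terms that are $o(\mu_*+z^{-3/2})$ in norm, which include the remainder in (5). Abbreviate

$$\alpha=z-\frac{n\pi}2,\qquad\varphi=\alpha-\frac\pi4,\qquad\mathcal C=[S+S^\dagger,\,\cdot\,],\qquad\mathcal D=[S-S^\dagger,\,\cdot\,].$$

Since $\Phi X\Phi^{-1}=X+O(|\cos s|\,\|X\|)$ for banded $X$, the integrals following (4) allow us to replace $h$ by

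$$\mu+i\Phi[Y,m]\Phi^{-1}-\tfrac12[Y,[Y,m]] .$$

The $(\ell+1,\ell)$ element of the middle term contributes to $W_j$ the amount

$$g\int_{I_j}i\delta_\ell\,b\,e^{i\delta_\ell(s-\pi/2)}ds=-g\int_{I_j}e^{iA}\big(e^{i\delta_\ell(s-\pi/2)}-1\big)ds . \tag{7}$$

There are no boundary terms, because at each endpoint either $b$ or the bracket vanishes. Summing over $j$, dividing by $2\pi$, and using Hankel's expansion of the Bessel functions, we obtain a symmetric hopping matrix $T$ with

$$T_{\ell+1,\ell}=-g\big[(-1)^{\delta_\ell/2}J_{n+\delta_\ell}(z)-J_n(z)\big]=\frac a2(\delta_\ell^2+2n\delta_\ell)+O(z^{-5/2}), \tag{8}$$

$$a=g\sqrt{2/\pi}\;z^{-3/2}\sin\varphi .$$

The commutators in (5) require the individual integrals (7). Write the bracket as $y(s)\cos s$, where $y$ is smooth, $y(\frac\pi2)=-i\delta_\ell$ and $y(\frac{3\pi}2)=i\delta_\ell$. Insert $e^{iA}\cos s=(e^{iA})'/(iz)-ne^{iA}/z$ and integrate by parts. By (4), all three integrals are $O(1/z)$, and

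$$W_2=\frac{2g\cos\alpha}{z}\,\mathcal Dm+O(\mu_*+z^{-3/2}).$$

Next let $f(x)=\int_x^\infty e^{-iy^2/2}dy$, so that $f(0)=\sqrt{\pi/2}\,e^{-i\pi/4}$. For $x>0$,

$$\sqrt z\,e^{-i\alpha}\,b\big(\tfrac\pi2\pm x/\sqrt z\big)\to\mp f(x),$$

and (4) supplies the dominating function $C\min(1,1/x)$. The second crossing follows from $b(2\pi-s)=-\bar b(s)$. Two integrations by parts give

$$\int_0^\infty|f|^2=2\,\mathrm{Im}\,\overline{f(0)}=\sqrt\pi,\qquad\int_0^\infty f^2=-2i\big(1-2^{-1/2}\big)f(0)=-(\sqrt2-1)\sqrt\pi\,e^{i\pi/4}.$$

To leading order, therefore,

$$\mathrm{Im}\,\beta\simeq\sqrt{2\pi/z}\,\sin\varphi,\qquad\int_0^{2\pi}(\mathrm{Im}\,b)^2\simeq2\sqrt\pi z^{-3/2}\big[1+(\sqrt2-1)\cos(2\alpha+\tfrac\pi4)\big].$$

Up to terms of the form $\mathcal C(\cdot)$, the double commutator equals $\frac12g^2(\mathrm{Im}\,b)^2\mathcal D^2m$. The last commutator in (5) equals $g\,\mathrm{Im}\beta\;\mathcal DW_2$. The total coefficient of $\mathcal D^2m$ in (5) is thus

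$$\sqrt\pi g^2z^{-3/2}\big[1+(\sqrt2-1)\cos(2\alpha+\tfrac\pi4)+2\sqrt2\sin\varphi\cos\alpha\big]=\sqrt\pi g^2z^{-3/2}\cos(2\varphi-\tfrac\pi4).$$

We arrive at

$$\mathcal H=\mathcal H_0+\mu+T+a'\,\mathcal D^2m+\mathcal CB+o(\mu_*+z^{-3/2}), \tag{9}$$

$$a'=\frac{g^2}{2\sqrt\pi}\,z^{-3/2}\cos(2\varphi-\tfrac\pi4).$$

Here $B=O(z^{-3/2})$ is tridiagonal and depends only on nearby $m_\ell$. The band width has shrunk by the factor $z^{-1/2}$, but the disorder $m$ has shrunk by $z^{-3/2}$.

**Locality.** Write

$$\mathcal H/(gJ_n)=-(S+S^\dagger)+R . \tag{10}$$

We call $R$ *$\epsilon$-local* if $R=\sum_{r\ge0}R^{(r)}$, where

- $\|R^{(r)}\|\le\epsilon e^{-3r}$, and $R^{(r)}$ has range at most $r$;
- row $j$ of $R^{(r)}$ is a translation-covariant function of $\nu_{j-r},\dots,\nu_{j+r}$.

The term of order $g^r$ in $U$, and hence in $\log U$, is a sum over paths with $r$ hops. It therefore has the required range and dependence. Cauchy's estimate on the circle of radius $e^3g$ turns our norm bounds into bounds on these terms. By (6), $R$ is $C\lambda/(g|J_n|)$-local. In the setting of (9), it is $O(\epsilon)$-local with

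$$\epsilon=\frac{\mu_*+z^{-3/2}}{|J_n(z)|}. \tag{11}$$

## 3. Arbitrary Arrangements: Control Without an Upper Limit

We begin with bounds that require no randomness. One measure of localization is the inverse participation ratio $P=\sum_\ell|\psi_\ell|^4$, as used in [3]. The other is the decay length. We say that $\psi$ has localization length at least $L$ if no bound $|\psi_\ell|\le Ce^{-|\ell|/L'}$ with $L'<L$ holds on either half-line.

**Lemma 1.** *Let $R$ be Hermitian and $\epsilon$-local, with $\epsilon<1/4$. Every normalized eigenvector of $-(S+S^\dagger)+R$ has localization length at least $1/(2\sqrt\epsilon)$, and $P\le C\sqrt\epsilon$.*

*Proof.* We use an imaginary vector potential [14]. Since $\|R\|\le2\epsilon$, the eigenvalue $E$ lies within $2\epsilon$ of $[-2,2]$.

Suppose that $\psi'_\ell=e^{\kappa\ell}\psi_\ell$ is square summable, with $0<|\kappa|\le1$. Conjugating $R$ with the weight gives an operator of norm at most $\epsilon\sum_r(2r+1)e^{-2r}\le2\epsilon$. Hence

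$$\|(e^\kappa S+e^{-\kappa}S^\dagger+E)\psi'\|\le2\epsilon\|\psi'\| .$$

The normal operator $e^\kappa S+e^{-\kappa}S^\dagger$ has as its spectrum an ellipse with foci $\pm2$. Its distance from $[-2,2]$ is $2(\cosh\kappa-1)\ge\kappa^2$. Thus $\kappa^2\le4\epsilon$, which is the first claim.

For the second, $\|(S+S^\dagger+E+i\epsilon)\psi\|\le3\epsilon$. The Cauchy–Schwarz inequality gives

$$|\psi_\ell|^2\le\int_0^{2\pi}\frac{dk}{2\pi}\frac{9\epsilon^2}{(2\cos k+E)^2+\epsilon^2}\le\frac{9\epsilon}{|(E+i\epsilon)^2-4|^{1/2}}\le C\sqrt\epsilon .$$

Finally, $P\le\max_\ell|\psi_\ell|^2$. ∎

There is also a dynamical counterpart. From (10),

$$\|U^N-e^{-2\pi iN\mathcal H_0}\|\le4\pi N|gJ_n|\,\epsilon .$$

Observed once per cycle, and apart from the fixed signs, every wave packet moves as in the ideal lattice over distances small compared with $1/\epsilon$.

For a binary alloy with splitting $w$ we can take $\omega=w/2$, so that $\mu=0$. At the extrema of $J_n$, Eq. (11) then gives $\epsilon=O(1/z)$. Increasing the amplitude alone makes all localization lengths as large as desired. With more constituents the frequency must be adjusted as well.

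**Theorem 1.** *Fix $\Delta>0$, any finite set of site energies, and any $L_0$. There are $\omega$ and $F_1$, with $F_0=0$, such that for every arrangement of these energies on the lattice, every Floquet state has localization length at least $L_0$ and $P\le1/L_0$.*

*Proof.* After a common shift, let the energies be $0,v_1,\dots,v_p$. By Dirichlet's approximation theorem there are arbitrarily large integers $Q$ such that every $Qv_j/\Delta$ lies within $Q^{-1/p}$ of an integer. Take $\omega=\Delta/2Q$. Then

$$g=Q/2,\qquad m_*=O(Q),\qquad\mu_*\le2Q^{-1/p}.$$

Let $z$ be the extremum of $J_0$ nearest to $Q^{2+1/p}$. Both $gz^{-1/2}$ and $g|J_0|$ are of exact order $Q^{-1/(2p)}$, while $\lambda=O(Q^{-1/p}\log Q)$. By (6), $R$ is $\epsilon$-local with $\epsilon=O(Q^{-1/(2p)}\log Q)\to0$. Lemma 1 completes the proof. ∎

## 4. Random Disorder: The Exact Strong-Field Localization Length

Now let the $\nu_\ell$ be independent and identically distributed. Consider the quasienergy $-\frac\Delta2J_n(z)\cos k$, with $k$ in a fixed compact set $\mathcal K\subset(0,\pi)\setminus\{\pi/2\}$. The band center is excluded because it is anomalous even without driving [15]. We must solve

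$$\psi_{\ell+1}+\psi_{\ell-1}-2\cos k\;\psi_\ell=(R\psi)_\ell , \tag{12}$$

where $R$ is real symmetric and $\epsilon$-local, with $\epsilon$ small.

**Transfer matrices.** Although $R$ has infinite range, (12) reduces exactly to $2\times2$ matrices. Let $\mathcal X_j$ be the space with norm $\sup_\ell e^{-|\ell-j|}|\psi_\ell|$. As a set it does not depend on $j$, and it contains every Floquet state.

Let $G_j$ invert the left side of (12) with initial data $\psi_{j-1}=\psi_j=0$. Its kernel is bounded by $1/\sin k$, and $(G_jf)_\ell$ involves $f$ only at sites between $j$ and $\ell$. Thus $G_j$ is bounded on $\mathcal X_j$, whereas $R$ has norm at most $2\epsilon$ there.

The solutions in $\mathcal X_j$ are therefore exactly $\psi=(1-G_jR)^{-1}\psi^0$, where $\psi^0$ is the free solution with the same data $(\psi_{j-1},\psi_j)$. They form a two-dimensional space, which defines transfer matrices

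$$M_j:(\psi_{j-1},\psi_j)\mapsto(\psi_j,\psi_{j+1}).$$

For two solutions, the current

$$\sum_{i<j\le\ell}(R-S-S^\dagger)_{i\ell}\,(\psi_i\psi'_\ell-\psi_\ell\psi'_i)$$

is independent of $j$. Being antisymmetric and bilinear, it equals $-1+O(\epsilon)$ times $\psi_{j-1}\psi'_j-\psi_j\psi'_{j-1}$. Hence $\det(M_N\cdots M_1)=1+O(\epsilon)$ for all $N$. As usual, the localization length is $L=1/\gamma$, where

$$\gamma(k)=\lim_{N\to\infty}N^{-1}\,\mathbb E\log\|M_N\cdots M_1\| .$$

This exponent bounds the decay of every Floquet state, by a standard semicontinuity argument [16]. For a rational interval $I$ and a block length $N_0$, submultiplicativity and the ergodic theorem bound the growth rate, simultaneously for all $k\in I$, by

$$N_0^{-1}\,\mathbb E\sup_{k\in I}\log\|M_{N_0}\cdots M_1\| .$$

Shrinking $I$ and then increasing $N_0$ gives $\gamma(k)$. The inverse products obey the same bound because the determinants stay near $1$. Almost surely, therefore, every Floquet state with $k\in\mathcal K$ has localization length at least $1/\gamma(k)$.

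**Lemma 2.** *Let $\rho_j=\sum_\ell R_{j\ell}e^{ik(\ell-j)}$, and $\mathrm{Cov}(X,X')=\mathbb E[(X-\mathbb EX)\overline{(X'-\mathbb EX')}]$. Uniformly on $\mathcal K$,*

$$\gamma=\frac{\Sigma}{8\sin^2k}+O(\epsilon^3\log^2\epsilon),\qquad\Sigma=\sum_{p\in\mathbb Z}e^{2ikp}\,\mathrm{Cov}(\rho_p,\rho_0). \tag{13}$$

*Proof.* We adapt the phase method of Refs. [17]. For a real solution put $u_j=\psi_j-e^{-ik}\psi_{j-1}$. Then

$$u_{j+1}=e^{ik}u_j+(R\psi)_j,\qquad\psi^0_\ell=\frac{\mathrm{Im}(e^{ik(\ell-j+1)}u_j)}{\sin k}.$$

Define

$$q_j=\frac{\big(R(1-G_jR)^{-1}e^{ik(\cdot-j)}\big)_j}{2i\sin k}=\frac{\rho_j}{2i\sin k}+O(\epsilon^2),\qquad\eta_j=\frac{\bar q_j}{1+q_j},\qquad\zeta_j=e^{-2ik}\frac{\bar u_j}{u_j}.$$

This gives the exact recursion

$$u_{j+1}=e^{ik}u_j(1+q_j)(1+\eta_j\zeta_j),$$

and consequently

$$\zeta_{j+1}=e^{-2ik}\big(\zeta_j+\bar\eta_j-2i\zeta_j\,\mathrm{Im}\,q_j-\eta_j\zeta_j^2\big)+O(\epsilon^2). \tag{14}$$

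Take the phase of $u_1$ uniformly distributed and independent of the disorder. Then $\mathbb E\log|u_N|$ grows at the rate $\gamma$. Let $\langle\cdot\rangle$ denote the expectation averaged over $1\le j\le N$, for large $N$. Since $\det M_j=|1+q_j|^2(1-|\eta_j|^2)$, and the product of these determinants stays near $1$,

$$\gamma=\tfrac12\mathbb E|\eta_0|^2+\mathrm{Re}\langle\eta_j\zeta_j\rangle-\tfrac12\mathrm{Re}\langle\eta_j^2\zeta_j^2\rangle+O(\epsilon^3). \tag{15}$$

To evaluate the averages we need to decouple $\zeta$ from its coefficients. Expand $q_j$ in products of the $R^{(r)}$. Since $G_j$ never leads away from $j$, a product of total order $r$ involves only sites within distance $r$ of $j$. Altering the disorder beyond distance $\Lambda$ therefore changes $q_j$ by $O(\epsilon e^{-\Lambda})$. Each step $\zeta_j\mapsto\zeta_{j+1}$ has Lipschitz constant $1+O(\epsilon)$. Summing a geometric series, we see that altering the disorder to the right of $j+\Lambda$ changes $\zeta_j$ by $O(\epsilon e^{-\Lambda})$ as well.

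Choose $\Lambda=\lceil10\log(1/\epsilon)\rceil$. Let $f_j$ be a product of $p\in\{1,2\}$ factors $q$ or $\eta$, possibly conjugated or centered, at sites $\ge j$. Up to errors $O(\epsilon^{10})$, the variables $f_j$ and $\zeta_{j-2\Lambda}$ are independent.

Because $e^{2ik}\ne1$ and $e^{4ik}\ne1$, Eq. (14) implies that $\langle\zeta\rangle$ and $\langle\zeta^2\rangle$ are $O(\epsilon)$. It also gives $\zeta_j=e^{-4ik\Lambda}\zeta_{j-2\Lambda}+O(\epsilon\Lambda)$. Hence

$$\langle f_j\zeta_j\rangle,\ \langle f_j\zeta_j^2\rangle=O(\epsilon^{p+1}\Lambda). \tag{16}$$

This disposes of the third term in (15). Averaging (14) and using (16), we find

$$\langle\zeta\rangle=\frac{\mathbb E\bar\eta_0}{e^{2ik}-1}+O(\epsilon^2\Lambda).$$

The mean of $\eta_j$ thus contributes $-\frac12|\mathbb E\eta_0|^2$ to the second term of (15). For the centered part, iterate (14) backwards $2\Lambda$ times. The initial term drops out by independence, and the terms containing $\zeta$ or $\zeta^2$ by (16). What remains is

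$$\langle(\eta_j-\mathbb E\eta_0)\zeta_j\rangle=\sum_{p=1}^{2\Lambda}e^{-2ikp}\,\mathrm{Cov}(\eta_p,\eta_0)+O(\epsilon^3\Lambda^2).$$

Therefore

$$\gamma=\tfrac12\sum_{|p|\le2\Lambda}e^{-2ikp}\,\mathrm{Cov}(\eta_p,\eta_0)+O(\epsilon^3\Lambda^2).$$

Insert $\eta_j=i\bar\rho_j/(2\sin k)+O(\epsilon^2)$. Since $\mathrm{Cov}(\rho_p,\rho_0)=O(\epsilon^2e^{-|p|/2})$, the sum can be extended to all $p$, which gives (13). ∎

**Evaluation.** We now use (9), with $\epsilon$ from (11). The remainder in (9) changes each element of $R$ by $o(\epsilon)$. The elements and the covariances both decay exponentially, so $\Sigma$ changes by $o(\epsilon^2)$.

For the explicit terms, note that

$$\Sigma=\lim_{N\to\infty}N^{-1}\,\mathrm{Var}\sum_{j=1}^N\sum_\ell e^{ikj}R_{j\ell}e^{ik\ell}.$$

In this backscattering amplitude, $\mathcal C$ acts as $0$ and $\mathcal D$ as $4i\sin k$, apart from bounded boundary terms. Put $\tilde m_\ell=m_\ell-\mathbb Em_0$ and $\sigma^2=\mathbb E\tilde m_0^2$. By (8) and (9), $gJ_n$ times the amplitude is

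$$\sum_\ell e^{2ik\ell}\Big[\mu_\ell+2a\cos k\,\tilde m_\ell^2-16a'\sin^2k\,\tilde m_\ell-4ian\sin k\,\tilde m_\ell-2ae^{ik}\tilde m_\ell\tilde m_{\ell+1}\Big],$$

up to deterministic and boundary terms. The products $\tilde m_\ell\tilde m_{\ell+1}$ are uncorrelated with each other and with all single-site terms. We have proved the following.

**Theorem 2.** *Fix $\Delta,\omega,n,m_*$ and $\mathcal K$. As $\epsilon=(\mu_*+z^{-3/2})/|J_n(z)|\to0$, uniformly in $k\in\mathcal K$ and in the single-site distribution,*

$$\frac1L=\frac{\mathcal V}{8g^2J_n(z)^2\sin^2k}+o(\epsilon^2), \tag{17}$$

$$\mathcal V=\mathrm{Var}\big(\mu_0+2a\cos k\,\tilde m_0^2-16a'\sin^2k\,\tilde m_0\big)+4a^2\sigma^2(\sigma^2+4n^2\sin^2k),$$

*with $a,a'$ given in (8) and (9). Almost surely, every Floquet state with $k\in\mathcal K$ has localization length at least $L(k)$.*

Thus $\mathcal V$ is the renormalized variance of the disorder. Three consequences follow.

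*Weak disorder.* Let all $m_\ell$ be equal, $\mathrm{Var}\,\mu_0\asymp\mu_*^2$, and $z^{-3/2}\lesssim\mu_*\ll|J_n|$. Then

$$L\simeq\frac{\Delta^2J_n(z)^2\sin^2k}{2\,\mathrm{Var}\,\nu_0}.$$

This proves (2) in strong fields, with its constant, and without any high-frequency assumption.

*Resonant alloys.* Let $\mu=0$, and fix a distribution with $\sigma>0$. The coefficients $a$ and $a'$ never vanish together, so $\mathcal V\asymp z^{-3}$ uniformly in $\varphi$. Whenever $z^3J_n^2$ is large,

$$L\asymp z^3J_n(z)^2 .$$

At the extrema of $J_n$ we have $\sin\varphi\to0$, and (17) becomes

$$L\simeq\frac{8}{\sigma^2\sin^2k}\left(\frac{eF_1d}{\Delta}\right)^2 . \tag{18}$$

For an equiprobable binary alloy with splitting $2\omega$, one has $\sigma=1$. The length (18) diverges with the amplitude at fixed frequency and fixed disorder, where (2) predicts collapse.

*Imperfect resonance.* Additional disorder or detuning of size $\mu_*=O(z^{-3/2})$ still leaves $L\ge cz^2$ at the extrema.

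Large amplitudes are not indispensable. Take a binary alloy with $w=2\omega$, $n=0$, and $z=3.83\ldots$, the first positive zero of $J_1$. Then $T=0$ exactly, by (8). Since $T$ is the first-order term of $\mathcal H-\mathcal H_0$ in $g$, the operator $R$ is $O(g)$-local for small $g$. Lemma 2 gives $L\ge c(w/\Delta)^2$ for $w\gg\Delta$, the reciprocal of the usual dependence on the disorder strength.

## 5. Shaped Fields: Beyond Every Power

The exponent $2$ in the last bound reflects the sinusoidal waveform. It can be raised at will.

**Theorem 3.** *Let $\nu_\ell=wm_\ell$, with arbitrary integers $|m_\ell|\le m_*$, and let $N\ge1$. There is a smooth periodic field, independent of $\Delta$ and of the arrangement, such that for small $\Delta/w$ every Floquet state has*

$$L\ge c\,(w/\Delta)^N,\qquad P\le C\,(\Delta/w)^N .$$

*The field consists of the dc bias $eF_0d=(2m_*+1)w$ and an ac part, whose amplitude may be chosen as small a fraction of $F_0$ as desired.*

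*Proof.* We use the commutator technique of nonholonomic control and composite pulses [18]. Put $s=wt$, $g=\Delta/4w$ and $n=2m_*+1$. Write $eFd=wA'(s)$, with $A=ns+\theta(s)$. A *waveform* is a smooth $\theta$ on an interval $[0,2\pi M]$ that vanishes near all multiples of $2\pi$. Waveforms can be concatenated and repeated periodically.

For $|\delta|\le2m_*$, let $S_\delta$ be the part of $S$ on the bonds with $\delta_\ell=\delta$. In the frame $\xi=e^{ims}\chi$,

$$\dot\xi=g\sum_\delta\big[\cos(A+\delta s)X_\delta+\sin(A+\delta s)X'_\delta\big]\xi,$$

where $X_\delta=i(S_\delta+S_\delta^\dagger)$ and $X'_\delta=S_\delta^\dagger-S_\delta$.

Regard $X_\delta,X'_\delta$ as free generators. The Magnus series of a waveform, truncated at degree $p$, belongs to the free nilpotent Lie algebra $\mathfrak g_p$. Concatenation multiplies the corresponding exponentials. We claim that *every ball in $\mathfrak g_p$ is realized by a family of waveforms of common length, depending smoothly on the target element.*

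For $p=1$, consider the integrals $\int_0^{2\pi}e^{i(A+\delta s)}ds$. They vanish at $\theta=0$, and their variation is $i\int\theta\,e^{i(n+\delta)s}ds$. The frequencies $n+\delta$ are distinct and positive, so this linear map is onto. The implicit function theorem realizes a small ball, with $\theta'$ as small as we like. Repetition then realizes any ball. All further steps only concatenate these waveforms.

Assume the claim for $p$, and write $\mathfrak g_{p+1}=\mathfrak g_p\oplus Z$ as a vector space. The central subspace $Z$ has a basis of brackets $[x_i,y_i]$, with $x_i$ of degree $p$ and $y_i$ of degree one. In $\mathfrak g_{p+1}$, the waveform for $v\in\mathfrak g_p$ has the series $v+E(v)$, with a smooth error $E(v)\in Z$.

For each $i$, concatenate $r$ copies of each of the waveforms for $t_ix_i$, $y_i$, $-t_ix_i$ and $-y_i$, in the order of a group commutator. The brackets and errors are central, so the total series is exactly

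$$r^2\Big(\sum_it_i[x_i,y_i]+r^{-1}\tilde E(t)\Big),$$

where $\tilde E$ is smooth and independent of $r$. For large $r$, the map in parentheses is $C^1$-close to the identity on $|t|\le2$. It therefore has a smooth inverse on the unit ball, and we realize a ball of radius $r^2$ in $Z$. Appending such a waveform to the one for $v$ replaces $E(v)$ by any prescribed bounded element of $Z$. This proves the claim.

Now take $p=2N$ and the target $\sum_\delta X_\delta=i(S+S^\dagger)$. Uniformly in the arrangement, and for small complex $g$,

$$i\log U=-g(S+S^\dagger)+O(g^{2N+1}).$$

The path argument of Section 2 shows that $ig^{-1}\log U+S+S^\dagger$ is $O(g^{2N})$-local. Lemma 1 gives both bounds. ∎

## 6. Discussion and Outlook

In strong fields, the localization length is set by the ratio of two renormalized quantities: the quasienergy band width and the effective disorder $\sqrt{\mathcal V}$. Only the deviation of the site energies from even multiples of $\omega$ passes into $\mathcal V$ undiminished. The remainder is suppressed faster than the band width. The range of control identified by Holthaus and Hone therefore has no upper end for alloys, and one field serves all samples.

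These results have limits. We have not produced an infinite localization length, nor proved that the Floquet spectrum of a discrete alloy is pure point. The exact formula concerns the Lyapunov exponent away from the band center and edges, while the bounds on individual states apply to all Floquet states that exist. The mechanism needs site energies concentrated near finitely many values, and does not make a broad continuous distribution transparent. Model (1) also omits interband transitions, which will limit the usable amplitude in a real lattice.

The binary example at $z=3.83\ldots$ is thus the natural one to test. It needs only a moderate amplitude, and binary disorder can be created in optical lattices with a second, frozen atomic species [11]. When the shaking frequency is tuned to half the interaction shift, a localized cloud should expand nearly as it would in the absence of the second species.
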